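\documentclass{article}
\usepackage{geometry, amsthm, amsmath, amssymb, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Max}{\textnormal{Max}}
\newcommand{\Pruf}{Pr\"{u}fer}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcD}{\mathcal{D}}

\title{A pigeonhole proof of the classification of Pr\"{u}fer domains of integer-valued polynomials on algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $D$ be an almost Dedekind domain with finite residue fields that satisfies Loper's double-boundedness condition, and let $K$ be its quotient field. Peruginelli and Werner classified the torsion-free, module-finite $D$-algebras $A$ for which $\Int_K(A)=\{f\in K[X]\mid f(A)\subseteq A\}$ is a \Pruf{} domain. We give a short and elementary proof of their theorem, based on the pigeonhole principle in the finite rings $A_P/dA_P$. The proof also establishes their conjecture that $\Int_K(A)$ is \Pruf{} whenever it is integrally closed.
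\end{abstract}

{\small \noindent Keywords: integer-valued polynomial, \Pruf{} domain, integral closure, almost Dedekind domain, pigeonhole principle.

\noindent MSC Primary 13F20, 13F05, 13B22.}

\section{Introduction}

Throughout, $D$ denotes an integrally closed domain different from its quotient field $K$, and $A$ denotes a $D$-algebra, possibly noncommutative, whose underlying $D$-module is torsion-free and finitely generated. We regard $A$ and $K$ as subrings of $B=A\otimes_D K$, put $n=\dim_K B$, and assume that $A\cap K=D$. Since $K$ is central in $B$, evaluation at an element of $B$ is a ring homomorphism $K[X]\to B$. Hence
$$\Int_K(A)=\{f\in K[X]\mid f(A)\subseteq A\}$$
is a ring between $D[X]$ and $K[X]$. For $A=D$ it is the classical ring $\Int(D)$.

Following work of several authors (see \cite{Chab1993}), Loper \cite{Loper} showed that $\Int(D)$ is \Pruf{} exactly for the domains in the next definition. Loper and Werner \cite{LopWer} then obtained \Pruf{} domains from rings of algebraic integers, and the question for general algebras was recorded as \cite[Problem 28]{CFFG}. It was answered by Peruginelli and Werner \cite{PW}, whose classification has since been applied to group rings by Chabert \cite{Chab2026}. We use the terminology of \cite{PW}.

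\begin{Def}\label{def: ADDB}
Suppose that $D$ is almost Dedekind with finite residue fields; that is, $D_P$ is a discrete valuation ring (DVR) with finite residue field for every $P$ in the set $\Max(D)$ of maximal ideals of $D$. Fix a subring $D_0\subseteq D$, equal to $\Z$ in characteristic zero, and to a polynomial ring in one variable over the prime field otherwise. For a prime element $p$ of $D_0$ and $P\in\Max(D)$ containing $p$, let $e_{P,p}$ be the normalized $P$-adic value of $p$ and let $f_{P,p}=[D/P:D_0/pD_0]$. We call $D$ an \textit{ADDB-domain} if, for every fixed $p$, the integers $e_{P,p}$ and $f_{P,p}$ are bounded independently of $P$.
\end{Def}

\begin{Def}
We write $A'$ for the set of elements of $B$ that are roots of monic polynomials in $D[X]$, and $\Int_K(A,A')=\{f\in K[X]\mid f(A)\subseteq A'\}$. A subscript $P$ denotes localization at $D\setminus P$, and $(A_P)'$ is the set of elements of $B$ that are integral over $D_P$.
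\end{Def}

The purpose of this paper is to give a simpler proof of the following theorem. Apart from condition (ix), it is \cite[Theorem 1.7]{PW}.

\begin{Thm}\label{thm: main}
Suppose that $D$ is an ADDB-domain.
\begin{enumerate}[(1)]
\item The conditions below are equivalent to one another.
\begin{enumerate}[(i)]
\item $\Int_K(A)$ is a \Pruf{} domain.
\item $\Int_K(A)=\Int_K(A,A')$.
\item $A=A'$.
\item The ring $A\cap K[a]$ is integrally closed in $K[a]$ for every $a\in A$.
\item There are division $K$-algebras $\mcD_1,\ldots,\mcD_t$ and integrally closed subrings $A_i\subseteq\mcD_i$ with $B\cong\prod_{i=1}^t\mcD_i$ and $A\cong\prod_{i=1}^t A_i$.
\item $\Int_K(A)_P$ is \Pruf{} for all primes $P$ of $D$.
\item $\Int_K(A_P)$ is \Pruf{} for all primes $P$ of $D$.
\item $\Int_K(A_P)$ is integrally closed for all primes $P$ of $D$.
\item $\Int_K(A)$ is integrally closed.
\end{enumerate}
\item If $D$ is semiprimitive (has zero Jacobson radical), then these conditions hold if and only if $A\cong\prod_{i=1}^t A_i$, with each $A_i$ the integral closure of $D$ in a finite extension field $F_i$ of $K$. When this happens, $A$ is commutative and every $A_i$ is an ADDB-domain.
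\end{enumerate}
\end{Thm}

All isomorphisms here are of $D$-algebras. As in \cite{PW}, ``integrally closed'' in (v) means that $A_i$ consists of exactly those elements of $\mcD_i$ that are integral over $D$.

The implication (ix) $\Rightarrow$ (i) is \cite[Conjecture 1.8]{PW}. It is proved in \cite[Theorem 1.9]{PW} under the extra hypothesis that $\Int_K(A)_P=\Int_K(A_P)$ for all $P$. For us it is the central step of the proof. The same method gives the next result, which is known when the proper residue rings of $D$ are finite \cite[Theorem 13]{PerWer} and is left open in \cite[Section 1]{PW} for non-Noetherian ADDB-domains.

\begin{Thm}\label{thm: closure}
If $D$ is an ADDB-domain, then the integral closure of $\Int_K(A)$ is $\Int_K(A,A')$.
\end{Thm}

The difficult part of Theorem \ref{thm: main} is to show that $\Int_K(A)$ is \Pruf{}. In \cite[Section 4]{PW} this is done by extending a construction of \cite{LopWer}, which yields \Pruf{} domains as intersections of $K[X]$ with families of valuation domains. One of these intersections is then identified, by means of $P$-adic completions and continuity of roots, with the ring of polynomials that are integral-valued on all integral elements of degree at most $n$. Other parts of that proof rely on theorems from \cite{Loper, PerFinite, PerWer}. None of these tools or theorems is used here. Instead we run the textbook proof that a one-dimensional integrally closed Noetherian local domain is a DVR \cite[Proposition 9.2]{AM}. That proof calls on the Noetherian hypothesis twice, and a single pigeonhole lemma replaces it in both places. The case $A=D$ reproves the sufficiency half of Loper's theorem.

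Section \ref{sec: finite} contains the pigeonhole lemma and its two consequences. Section \ref{sec: necessary} shows that the \Pruf{} property forces $A=A'$ and describes the algebras with $A=A'$; the ideas in that section come from \cite[Sections 2 and 3]{PW}, and we have only shortened the arguments. In Section \ref{sec: sufficient} we prove (ix) $\Rightarrow$ (i) and assemble Theorem \ref{thm: main}. Theorem \ref{thm: closure}, which is not needed for the classification, is deduced in Section \ref{sec: closure}.

\section{Finite residue rings of $A_P$}\label{sec: finite}

From now on $D$ is an ADDB-domain and $R=\Int_K(A)$. The quotient field of $R$ is $K(X)$. Besides basic commutative algebra \cite{AM}, we use the following standard facts.
\begin{itemize}
\item A domain is \Pruf{} if and only if its localizations at maximal ideals are valuation domains. Every overring of a \Pruf{} domain is \Pruf{}, and so is integrally closed \cite[\S\S 22, 26]{Gilmer}.
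\item For $P\in\Max(D)$, the $D_P$-module $A_P$ is free of rank $n$, and $A=\bigcap_{P\in\Max(D)}A_P$. By the determinant trick, $A\subseteq A'$ and $A_P\subseteq (A_P)'$.
\item The Jacobson radical of an artinian ring is nilpotent, and the quotient by it is a finite product of matrix rings over division rings. Finite division rings are fields \cite[\S\S 3, 4, 13]{Lam}.
\end{itemize}

We begin by expressing double-boundedness as a bound on cardinalities. In the notation of Definition \ref{def: ADDB}, the ring $D_P/pD_P$ has $|D_0/pD_0|^{e_{P,p}f_{P,p}}$ elements if $p\in P$, and one element otherwise. So the condition in that definition says precisely that
\begin{equation}\label{eq: bounded}
\sup_{P\in\Max(D)}|D_P/pD_P|<\infty\quad\text{for each prime element $p$ of $D_0$.}
\end{equation}

\begin{Lem}\label{lem: bound}
For each nonzero $d\in D$ there is a positive integer $N(d)$ such that $|A_P/dA_P|\leq N(d)$ for all $P\in\Max(D)$.
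\end{Lem}
\begin{proof}
First, $dD\cap D_0\neq\{0\}$. Otherwise some prime ideal $Q\supseteq dD$ would be disjoint from the multiplicative set $D_0\setminus\{0\}$. Being nonzero, $Q$ is maximal, and the infinite ring $D_0$ would embed in the finite field $D/Q$. Thus $d$ divides a product $p_1\cdots p_r$ of prime elements of $D_0$. Then
$$|A_P/dA_P|=|D_P/dD_P|^n\leq\prod_{i=1}^r|D_P/p_iD_P|^n,$$
and \eqref{eq: bounded} applies.
\end{proof}

The next lemma is the only property of $R$ that is needed to prove (ix) $\Rightarrow$ (i), apart from the inclusions $D[X]\subseteq R\subseteq K[X]$.

\begin{Lem}\label{lem: pigeonhole}
Let $T$ be a localization of $R$, let $d\in D$ be nonzero, and let $N=N(d)$. Suppose that $g_0,\ldots,g_N,h\in T$ and that $g_j-g_i$ divides $h$ in $T$ for all $i<j$. Then $d$ divides $h$ in $T$.
\end{Lem}
\begin{proof}
Write $h=(g_j-g_i)h_{ij}$ with $h_{ij}\in T$, and let $s\in R$ be a unit of $T$ that is a common denominator of all the $g_i$ and $h_{ij}$. After replacing $g_i$, $h_{ij}$, $h$ by $sg_i$, $sh_{ij}$, $s^2h$, we may assume that all these elements lie in $R$.

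Let $a\in A$ and $P\in\Max(D)$. Two of the $N+1$ elements $g_0(a),\ldots,g_N(a)$ are congruent modulo $dA_P$, say those with indices $i<j$. Hence $h(a)=(g_j(a)-g_i(a))h_{ij}(a)\in dA_P$. As $P$ is arbitrary, $h(a)/d\in A$. As $a$ is arbitrary, $h/d\in R$.
\end{proof}

We apply the lemma once to partial products and once to powers. The device of splitting $d^2$ between two factors, used in part (2), comes from the proof of \cite[Theorem 13]{PerWer}.

\begin{Prop}\label{prop: two}
Let $T$ be a localization of $R$ and let $d\in D$ be nonzero.
\begin{enumerate}[(1)]
\item If $T$ is local with maximal ideal $\mfm$, then $\mfm^{N(d)}\subseteq dT$.
\item If $x\in K(X)$ and $dx^i\in T$ for all $i\geq0$, then $x$ is integral over $T$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $N=N(d)$ and $f_1,\ldots,f_N\in\mfm$. Put $g_0=1$ and $g_i=f_1\cdots f_i$. For $i<j$, the difference $g_j-g_i=g_i(f_{i+1}\cdots f_j-1)$ is a unit multiple of $g_i$, so it divides $g_N$. By Lemma \ref{lem: pigeonhole}, $f_1\cdots f_N\in dT$.

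(2) Let $N=N(d^2)$ and consider the monic polynomial
$$\psi(Y)=\prod_{0\leq i<j\leq N}(Y^j-Y^i)\in D[Y].$$
For $i<j$, write $\psi=(Y^j-Y^i)\psi_{ij}$ with $\psi_{ij}\in D[Y]$. Then
$$d^2\psi(x)=(dx^j-dx^i)\cdot d\psi_{ij}(x),$$
and $d\psi_{ij}(x)\in dD[x]\subseteq T$. Lemma \ref{lem: pigeonhole}, applied to $d^2$ with $g_i=dx^i$, gives $d^2\psi(x)\in d^2T$. So $\psi(x)\in T$, and $x$ is a root of the monic polynomial $\psi(Y)-\psi(x)\in T[Y]$.
\end{proof}

\section{Necessary conditions}\label{sec: necessary}

This section concerns the condition $A=A'$. That it is necessary can be seen by evaluating at a single point, as in \cite[Proposition 2.6]{PW}.

\begin{Prop}\label{prop: necessary}
If $R$ is \Pruf{}, then $A=A'$.
\end{Prop}
\begin{proof}
Let $b\in B$ be a root of a monic $\mu\in D[X]$, and write $b=a/d$ with $a\in A$ and $0\neq d\in D$. The ring $S=\{f\in K[X]\mid f(a)\in A\}$ is an overring of $R$, so it is integrally closed. It contains $D$, and it contains $\mu(X/d)$, which vanishes at $a$. Thus $X/d$ is integral over $S$. Hence $X/d\in S$, which means that $b\in A$.
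\end{proof}

\begin{Lem}\label{lem: reformulations}
The equality $A=A'$ is equivalent to each of the following.
\begin{enumerate}[(1)]
\item Condition (iv) of Theorem \ref{thm: main}.
\item Condition (v) of Theorem \ref{thm: main}.
\item $A_P=(A_P)'$ for all $P\in\Max(D)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The commutative ring $A\cap K[a]$ is integral over $D$, so its integral closure in $K[a]$ is $A'\cap K[a]$. The equivalence follows, because every element of $B$ lies in $K[a]$ for some $a\in A$.

(2) Note that an element of a finite product of $D$-algebras is integral over $D$ if and only if all its components are: multiply the monic polynomials that the components satisfy.

Suppose that $A=A'$, and fix $P\in\Max(D)$. If $b\in B$ is nilpotent, then $Kb\subseteq A'\subseteq A_P$. Since $A_P$ is free over $D_P\neq K$, this forces $b=0$. So the artinian ring $B$ has no nonzero nilpotent element, and hence is a product $\prod_{i=1}^t\mcD_i$ of division $K$-algebras. Now $A=A'=\prod_i A_i$, where $A_i$ is the set of elements of $\mcD_i$ that are integral over $D$. Each $A_i$ is a ring, being the image of $A$ in $\mcD_i$.

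Conversely, suppose that (v) holds. Every element of $\mcD_i$ is algebraic over $K$, and so is a $K$-multiple of an element of $A_i$. The isomorphism $A\cong\prod_i A_i$ therefore extends to an isomorphism $B\cong\prod_i\mcD_i$. The latter carries $A'$ onto $\prod_i A_i$, so $A=A'$.

(3) If $b\in(A_P)'$, then $sb\in A'$ for some $s\in D\setminus P$. So $A=A'$ implies $A_P=(A_P)'$. Conversely, if (3) holds, then $A'\subseteq\bigcap_P(A_P)'=\bigcap_P A_P=A$.
\end{proof}

We turn to the semiprimitive case. The element $z$ in the next proof is taken from \cite[Lemma 3.5]{PW}.

\begin{Prop}\label{prop: commutative}
If $A=A'$ and $D$ is semiprimitive, then $A$ is commutative.
\end{Prop}
\begin{proof}
Let $P\in\Max(D)$ and let $\pi$ generate $PD_P$. Suppose that the finite ring $A_P/\pi A_P$ maps onto a matrix ring $M_k(\F)$ with $\F$ a field and $k\geq2$. Lift the matrix units $E_{11},E_{12}$ to $e,y\in A_P$. In the finite ring $A_P/\pi^2A_P$ every element has an idempotent power, so after replacing $e$ by a power we may assume that $(1-e)e\in\pi^2A_P$. Then $z=ey(1-e)$ satisfies $(z/\pi)^2\in A_P$. Hence $z/\pi\in(A_P)'$, which equals $A_P$ by Lemma \ref{lem: reformulations}. This is absurd, since $z$ maps to $E_{12}\neq0$. Therefore $A_P/\pi A_P$ is a product of fields modulo its nilpotent radical.

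Let $c=ab-ba$ with $a,b\in A$, and let $\chi\in K[X]$ be the characteristic polynomial of left multiplication by $c$ on $B$. By the previous paragraph, $c$ is nilpotent modulo $PA_P$ for every $P\in\Max(D)$. Computing $\chi$ in a $D_P$-basis of $A_P$, we see that all its non-leading coefficients lie in $PD_P$. Since $\bigcap_P PD_P=\bigcap_P P=\{0\}$, we get $\chi=X^n$, and so $c^n=0$. As $B$ is a product of division rings by Lemma \ref{lem: reformulations}, $c=0$.
\end{proof}

\section{Sufficient conditions}\label{sec: sufficient}

It remains to prove that $A=A'$ makes $R$ a \Pruf{} domain. We show that it is enough for $R$ to be integrally closed, and then that $A=A'$ guarantees this.

\subsection{Proving that $\Int_K(A)$ is Pr\"{u}fer}

In the proof below, the second paragraph is the classical argument of \cite[Proposition 9.2]{AM}. The use of a B\'ezout identity in the first and third paragraphs parallels the proof of \cite[Theorem 4.9]{PW}.

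\begin{Thm}\label{thm: Prufer}
If $R$ is integrally closed, then $R$ is \Pruf{}.
\end{Thm}
\begin{proof}
Let $T$ be the localization of $R$ at a maximal ideal, and let $\mfm$ be the maximal ideal of $T$. Then $T$ is integrally closed. Given a nonzero $u\in K(X)$, we must show that $u$ or $u^{-1}$ lies in $T$. Write $u=f/g$ with $f,g\in D[X]$ coprime in $K[X]$. Clearing denominators in a B\'ezout identity gives a nonzero $d\in D$ with $d\in fT+gT$. If $d\notin\mfm$, then $f$ or $g$ is a unit of $T$ and we are finished. So let $d\in\mfm$.

By Proposition \ref{prop: two}(1), there is a least $k\geq1$ with $\mfm^k\subseteq dT$. Choose $y\in\mfm^{k-1}\setminus dT$ and put $x=y/d$. Then $x\notin T$ and $x\mfm\subseteq T$. If $x\mfm\subseteq\mfm$, then $dx^i\in\mfm$ for all $i\geq0$, and $x$ is integral over $T$ by Proposition \ref{prop: two}(2), a contradiction. Hence $x\mfm=T$; that is, $\mfm=\pi T$ with $\pi=1/x$.

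Since $\pi^k\in dT$ and $\pi$ is not a unit, $d\notin\pi^{k+1}T$. So $f$ and $g$ do not both lie in $\pi^{k+1}T$, and there is a largest $r\geq0$ with $f,g\in\pi^rT$. One of $f/\pi^r$ and $g/\pi^r$ is then a unit of $T$, and so $u$ or $u^{-1}$ lies in $T$.
\end{proof}

\begin{Lem}\label{lem: integral}
Every $f\in K(X)$ that is integral over $R$ belongs to $\Int_K(A,A')$.
\end{Lem}
\begin{proof}
Since $K[X]$ is integrally closed and contains $R$, we have $f\in K[X]$. Evaluating an integral equation for $f$ at $a\in A$ shows that $f(a)$ is integral over the commutative ring $A\cap K[a]$. This ring is integral over $D$, so $f(a)\in A'$.
\end{proof}

\subsection{The proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(1) The implication (i) $\Rightarrow$ (iii) is Proposition \ref{prop: necessary}, and (iii) $\Rightarrow$ (ii) holds by definition. Lemma \ref{lem: integral} gives (ii) $\Rightarrow$ (ix), and Theorem \ref{thm: Prufer} gives (ix) $\Rightarrow$ (i). By Lemma \ref{lem: reformulations}, (iii) is equivalent to (iv) and to (v).

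(i) $\Leftrightarrow$ (vi) Each $R_P$ is an overring of $R$. Conversely, for a maximal ideal $M$ of $R$, the ring $R_M$ is a local overring of $R_P$ with $P=M\cap D$. So $R_M$ is a valuation domain if $R_P$ is \Pruf{}.

(iii) $\Leftrightarrow$ (vii) $\Leftrightarrow$ (viii) The zero prime imposes no condition, as $\Int_K(B)=K[X]$. For $P\in\Max(D)$, the ring $D_P$ is an ADDB-domain and the $D_P$-algebra $A_P$ satisfies our standing hypotheses. By the equivalence of (i), (ix) and (iii) for this algebra, $\Int_K(A_P)$ is \Pruf{} if and only if it is integrally closed, if and only if $A_P=(A_P)'$. Now use Lemma \ref{lem: reformulations}(3).

\smallskip
(2) If the conditions in (1) hold, then $A$ is commutative by Proposition \ref{prop: commutative}. So the $\mcD_i$ in (v) are finite extension fields of $K$, and $A$ has the stated form. Conversely, if $A$ has that form, then $B\cong\prod_i F_i$ and (v) holds.

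Finally, we check that $C=A_i$ is an ADDB-domain. As a quotient of $A$, it is a finitely generated $D$-module. Let $Q\in\Max(C)$ and $P=Q\cap D\in\Max(D)$. The domain $C_P$ is integrally closed and module-finite over the DVR $D_P$, so it is Dedekind, and its localization $C_Q$ is a DVR. For nonzero $d\in D$, the ring $C_Q/dC_Q$ is a localization of the finite ring $C_P/dC_P$, which is a quotient of $A_P/dA_P$. Hence $|C_Q/dC_Q|\leq N(d)$. Taking $d\in P$ shows that $C/Q$ is finite, and taking $d=p$ gives \eqref{eq: bounded} for $C$.
\end{proof}

\section{The integral closure of $\Int_K(A)$}\label{sec: closure}

We close by applying Proposition \ref{prop: two}(2) to $R$ itself, with no assumption that $A=A'$. The common denominator $c^{n-1}$ below is the one used in \cite[Section 3]{PerWer}.

\begin{proof}[Proof of Theorem \ref{thm: closure}]
One inclusion is Lemma \ref{lem: integral}. For the other, let $f\in\Int_K(A,A')$ and choose a nonzero $c\in D$ with $cf\in D[X]$. Let $a\in A$ and $b=f(a)$, so that $cb\in A$. The minimal polynomial of $b$ over $K$ has degree at most $n$. Its coefficients lie in $D$, because its roots are integral over $D$ and $D$ is integrally closed. Thus every power of $b$ is a $D$-linear combination of $1,b,\ldots,b^{n-1}$, and $c^{n-1}b^i\in A$ for all $i\geq0$. As $a$ is arbitrary, $c^{n-1}f^i\in R$ for all $i\geq0$. By Proposition \ref{prop: two}(2), $f$ is integral over $R$.
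\end{proof}

\end{document}
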